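\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheoremstyle{numberfirst}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
  {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{#3}}
\theoremstyle{numberfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\css}{\mathcal{P}(\omega)}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\sd}{\bigtriangleup}

\title[Non-meager $P$-filters are CDH: a short proof]{A short proof that non-meager $P$-filters are Countable Dense Homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hern\'andez-Guti\'errez and Hru\v s\'ak showed that every non-meager $P$-filter is countable dense homogeneous, and so is its countable power. We derive this theorem directly from the definitions, replacing their back-and-forth construction with an explicit formula.
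\end{abstract}

\maketitle

\section{Introduction}

{\it Throughout, ``space'' means separable metrizable space.}

A space $X$ is \emph{countable dense homogeneous} (\emph{CDH}) if each countable dense subset of $X$ can be carried onto any other by an autohomeomorphism of $X$. The classical examples, such as the real line and the Cantor set, are completely metrizable. Fitzpatrick and Zhou \cite{FZ} asked whether there are other examples, and which zero-dimensional sets of reals have a CDH countable power. Borel CDH spaces are completely metrizable \cite{HZ}, but in general CDH spaces need not be \cite{FHM}. Filters are relevant to both questions.

For a countably infinite set $S$, we give $\p(S)$ the topology of the Cantor set ${}^S2$. A family $\I\subset\p(S)$ is an \emph{ideal} on $S$ if it contains all finite sets, does not contain $S$, and is closed under subsets and finite unions. Write $a\subset^* b$ when $a\setminus b$ is finite. We call $\I$ a \emph{$P$-ideal} if for each countable $D\subset\I$ some $z\in\I$ satisfies $d\subset^* z$ for all $d\in D$. A \emph{filter} (\emph{$P$-filter}) is the family of complements of the members of an ideal ($P$-ideal), called its \emph{dual ideal}. Filters and ideals are dense in $\p(S)$, so they are meager in themselves exactly when they are meager in $\p(S)$.

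The first CDH filters were found by Medini and Milovich.

\begin{thm}\cite[Theorems 21 and 24]{MM}
Under Martin's Axiom for countable posets, there is a non-principal ultrafilter that is CDH, and there is a non-principal ultrafilter $\U$ for which ${}^\omega\U$ is CDH.
\end{thm}

Hern\'andez-Guti\'errez and Hru\v s\'ak then identified a combinatorial condition that yields both conclusions.

\begin{thm}\cite[Theorem 1.6]{HH}\label{main}
If $\F$ is a non-meager $P$-filter on $\omega$, then the spaces $\F$ and ${}^\omega\F$ are CDH.
\end{thm}

The hypothesis is optimal, since Kunen, Medini and Zdomskyy \cite[Theorem 10]{KMZ} showed that every CDH filter is a non-meager $P$-filter.

This note gives a short proof of Theorem \ref{main}. The only earlier proof that we know of is the one in \cite{HH}; it is the proof invoked in \cite{KMZ}, and its method is adapted to function spaces in \cite{H}. Given two countable dense sets, that proof builds a tree of finite sets and applies Laflamme's characterization of non-meager $P$-filters \cite{L} to obtain a member $x$ of the dual ideal. It then constructs a homeomorphism by back-and-forth, as an inverse limit of finite permutations. The power requires a further recursion, based on Talagrand's characterization of non-meager filters \cite{T}.

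We use neither characterization and none of these three constructions. We treat one countable dense set $D$ at a time, and find $x$ by intersecting countably many open sets. The homeomorphism is then given by a formula: predict each digit of a point from its earlier digits, using the first suitable member of $D$, and send the point to the set of places where the prediction fails. This map takes $D$ onto the family of finite sets.

Several ingredients are borrowed. Preserving an ideal by changing only the coordinates in one of its members is an idea of Medini and Milovich \cite[Section 4]{MM}. Choosing that member before the homeomorphism follows \cite{HH}, and our Lemma \ref{support} takes the place of \cite[Lemma 2.3]{HH}. As in \cite{HH}, we view the power as a filter on $\omega\times\omega$; Lemma \ref{power} is a version of Shelah's result that this is again a non-meager $P$-filter \cite[Fact 4.3, p.~327]{S}. Guessing the first hypothesis consistent with the data is Gold's identification by enumeration \cite{G} (see also the $\mu$-strategy of Hardin and Taylor \cite{HT}), and encoding a sequence by its prediction errors is the principle of predictive coding \cite{E}. No result from these sources is assumed below.

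\section{Proof of Theorem \ref{main}}

We identify $n<\omega$ with $\{0,\ldots,n-1\}$, write $\sd$ for symmetric difference, and let $\Fin$ be the family of finite subsets of $\omega$. Complementation is an autohomeomorphism of $\css$, so we may work with ideals instead of filters.

Non-meagerness will be used only through the following property of an ideal $\I$ on $S$:
\begin{equation*}\tag{$\ast$}
\I\text{ meets every $G_\delta$ subset of $\p(S)$ that contains all cofinite sets.}
\end{equation*}
Such a $G_\delta$ set is dense, hence comeager. Thus every non-meager ideal satisfies $(\ast)$.

The first lemma provides the coordinates that our homeomorphism will be allowed to change.

\begin{lemma}\label{support}
Suppose that $\I$ is a $P$-ideal on $\omega$ satisfying $(\ast)$ and that $D$ is a countable dense subset of $\I$. Then some $x\in\I$ has the following properties:
\begin{itemize}
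\item[(i)] $d\subset^* x$ for all $d\in D$;
\item[(ii)] whenever $s\subset n<\omega$, there is $d\in D$ with $d\cap n=s$ and $d\setminus n\subset x$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $z\in\I$ with $d\subset^* z$ for all $d\in D$. For $s\subset n<\omega$, put
$$
U_{n,s}=\{w\subset\omega:\exists d\in D\ (d\cap n=s\text{ and }d\setminus n\subset z\cup w)\}.
$$
This set is open, because each $d\setminus z$ is finite. It also contains every cofinite $w$. Indeed, choose $m\geq n$ with $\omega\setminus m\subset w$. Since $D$ is dense in $\css$, there is $d\in D$ with $d\cap m=s$, and then $d\cap n=s$ and $d\setminus n=d\setminus m\subset w$. By $(\ast)$, some $w\in\I$ lies in all of the countably many sets $U_{n,s}$. Let $x=z\cup w$.
\end{proof}

The second lemma shows that the hypotheses on $\I$ pass to its countable power. For $A\subset\omega\times\omega$ and $n<\omega$, write $A(n)=\{m:(n,m)\in A\}$.

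\begin{lemma}\label{power}
If $\I$ is a $P$-ideal on $\omega$ satisfying $(\ast)$, then ${}^\omega\I$ is homeomorphic to a $P$-ideal on $\omega$ satisfying $(\ast)$.
\end{lemma}

\begin{proof}
The map $A\mapsto(A(n))_{n<\omega}$ is a homeomorphism from the ideal
$$
\J=\{A\subset\omega\times\omega:A(n)\in\I\text{ for all }n<\omega\}
$$
onto ${}^\omega\I$. As $\omega\times\omega$ is in bijection with $\omega$, it suffices to check that $\J$ is a $P$-ideal satisfying $(\ast)$.

Given $A_0,A_1,\ldots\in\J$, take $z\in\I$ with $A_k(n)\subset^* z$ for all $k$ and $n$. Define $B\in\J$ by $B(n)=z\cup A_0(n)\cup\dots\cup A_n(n)$. Then $A_k(n)\setminus B(n)$ is finite for $n<k$ and empty for $n\geq k$, so $A_k\subset^* B$.

For $(\ast)$, consider the continuous map $\varphi:\css\to\p(\omega\times\omega)$ given by
$$
\varphi(w)=\{(n,m):\max\{n,m\}\in w\}.
$$
It sends cofinite sets to cofinite sets, and it sends $\I$ into $\J$ because $\varphi(w)(n)\subset w\cup n$. If $G\subset\p(\omega\times\omega)$ is a $G_\delta$ set containing all cofinite sets, then so is $\varphi^{-1}[G]\subset\css$. Hence there is $w\in\I\cap\varphi^{-1}[G]$, and $\varphi(w)\in\J\cap G$.
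\end{proof}

It remains to write down the homeomorphism.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
The dual ideal of $\F$ is a $P$-ideal satisfying $(\ast)$. In view of Lemma \ref{power}, both assertions follow once we show that every $P$-ideal $\I$ on $\omega$ satisfying $(\ast)$ is CDH. For each countable dense $D\subset\I$ we will define an autohomeomorphism $h=h_D$ of $\css$ with $h[\I]=\I$ and $h[D]=\Fin$. This suffices: if $E\subset\I$ is also countable and dense, then $h_E^{-1}\circ h_D$ restricts to an autohomeomorphism of $\I$ taking $D$ onto $E$.

List $D$ in order type $\omega$ and take $x\in\I$ as in Lemma \ref{support}. For $y\subset\omega$ and $n<\omega$, the set
$$
C_n(y)=\{d\in D:d\cap n=y\cap n\text{ and }d\setminus n\subset x\}
$$
is non-empty by (ii). Let $g_n(y)$ be its first element, and define
$$
h(y)=\{n<\omega:n\in y\sd g_n(y)\}.
$$

\emph{The map $h$ is a homeomorphism.} We have $g_n(y)=g_n(y\cap n)$, so whether $n\in h(y)$ depends only on $y\cap(n+1)$. Thus $h$ is continuous. For $v\subset\omega$, the equation $h(y)=v$ says that
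$$
n\in y\iff n\in v\sd g_n(y\cap n)\qquad\text{for all }n<\omega,
$$
and this recursion has exactly one solution $y$. So $h$ is a continuous bijection of the compact space $\css$ onto itself, hence a homeomorphism.

\smallskip
\emph{We have $h[\I]=\I$.} Since $g_n(y)\setminus n\subset x$ for every $n$,
$$
y\sd h(y)=\{n<\omega:n\in g_n(y)\}\subset x.
$$
As $x\in\I$, it follows that $y\in\I$ if and only if $h(y)\in\I$.

\smallskip
\emph{If $y\in D$, then $h(y)$ is finite.} For all large $n$ we have $y\setminus n\subset x$ by (i), and each of the finitely many predecessors of $y$ in $D$ differs from $y$ below $n$. For such $n$ we get $g_n(y)=y$, so $n\notin h(y)$.

\smallskip
\emph{If $h(y)$ is finite, then $y\in D$.} We first check that a correct guess is kept, that is, $n\notin h(y)$ implies $g_{n+1}(y)=g_n(y)$. Let $n\notin h(y)$ and $d=g_n(y)$. Then $d$ agrees with $y$ at $n$ as well as below $n$, so $d\in C_{n+1}(y)$. Any $e\in C_{n+1}(y)$ agrees with $d$ below $n+1$, whence
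$$
e\setminus n\subset(d\setminus n)\cup(e\setminus(n+1))\subset x
$$
and $e\in C_n(y)$. Thus $d\in C_{n+1}(y)\subset C_n(y)$. Being first in $C_n(y)$, the set $d$ is also first in $C_{n+1}(y)$, as claimed.

Now suppose that $h(y)\subset m$ for some $m<\omega$. Then $g_m(y)=g_n(y)$ for every $n\geq m$, so $g_m(y)$ agrees with $y$ below every $n$. Therefore $y=g_m(y)\in D$.

\smallskip
Since $h$ is a bijection, the last two assertions give $h[D]=\Fin$.
\end{proof}

\end{document}
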